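\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{lemma}{\sc Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{\sc Definition}
\numberwithin{equation}{section}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\NM}{\mathbb{N}}
\newcommand{\OM}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Jt}{\mathcal{J}}
\newcommand{\Ft}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\e}{\varepsilon}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Jac}{\operatorname{Jac}}

\title{Versality theorems for Lagrangian deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a formally versal deformation of an arbitrary reduced Lagrangian germ is analytically versal. In particular, a deformation with smooth base and surjective Kodaira--Spencer map is versal. This removes the complete intersection and pyramidality hypotheses from Garay's rigidity theorem and strengthens its conclusion. We then construct a convergent miniversal deformation of every pyramidal Lagrangian germ. Finally, we show that a Lagrangian germ with a finite dimensional space of infinitesimal deformations may have no convergent versal deformation.
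\end{abstract}
\maketitle

\section*{Introduction}
Motivated by semi-classical analysis, Colin de Verdi\`ere proved a symplectic versal deformation theorem for quasi-homogeneous plane curves and asked for a general one \cite{Colin}. In higher dimension, Sevenheck and van Straten identified the space $T^1_L$ of infinitesimal deformations of a Lagrangian germ $L$. They proved that it is finite dimensional when $L$ is \emph{pyramidal}, so that $L$ then has a formal semi-universal deformation \cite{VS,VS2,Sev}.

The closest analytic result is due to Garay \cite{Garay} (see also the survey \cite{Survey}). For a pyramidal complete intersection, he proved that a deformation with smooth base and surjective Kodaira--Spencer map is \emph{rigid}: it induces every deformation which contains it. For plane curves this gives versality. In higher dimension it does not, since two Lagrangian deformations cannot be added, and Garay left the versal deformation theorem as a conjecture.

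We prove this theorem without any hypothesis on $L$ (Theorem \ref{T:versal}). We also prove that a convergent versal deformation, with a possibly singular base, exists under a condition weaker than pyramidality (Theorem \ref{T:exist}). As a by-product we disprove the conjecture, stated in \cite{Garay}, that a complete intersection with finite $T^1_L$ is pyramidal. By analogy with Grauert's theorem \cite{Grauert}, one would expect the finiteness of $T^1_L$ to suffice for the existence of a versal deformation. This is false (Theorem \ref{T:counter}).

Section 1 describes Lagrangian deformations by closed one-forms, and Section 2 contains the statements.

In Section 3 we put every deformation in a convergent normal form and deduce the versality theorem. The use of a division theorem to produce a slice goes back to Grauert and Hauser \cite{Grauert,Hauser}.

In Section 4 we prove an a priori estimate and apply the method of Kuranishi and Douady \cite{Kuranishi,Douady}. The estimate is in the spirit of the theory of elliptic pairs \cite{SS}.

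In Section 5 we encode a difference equation in a union of two Lagrangian manifolds. The construction is inspired by the universality theorems of Mn\"ev and Vakil \cite{Mnev,Vakil}, and by the failure of Artin approximation with constraints \cite{Becker}.

The appendix proves the division theorem in the form we need.

\section{Lagrangian deformations}
\subsection{Versal deformations}
Let $(L,0)\subset(\CM^{2n},0)$ be a reduced germ of pure dimension $n$ whose ideal $I$ is closed under the Poisson bracket, and let $\OM_L$ be its local ring. Base spaces are germs of complex spaces, possibly singular or non-reduced.

A \emph{deformation} of $L$ over $T$ is a subgerm $Z\subset T\times\CM^{2n}$, flat over $T$ with special fibre $L$, whose ideal $\Jt$ is closed under the $\OM_T$-linear bracket. An \emph{isomorphism} is a Poisson automorphism of $T\times\CM^{2n}$ over $T$ which is the identity on the special fibre. We write $\Def_L(T)$ for the set of isomorphism classes, and $T^1_L$ for this set when $T$ is the double point. By \cite{VS}, $T^1_L$ is the first cohomology $H^1(\mathcal C^\cdot_{L,0})$ of the Lagrange complex. A deformation over $\Lambda$ has a Kodaira--Spencer map $T_0\Lambda\to T^1_L$.

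\begin{definition}
A deformation $Z$ over $\Lambda$ is \emph{versal} if it has the following property. Let $Z'$ be a deformation over $T$, let $T_0\subset T$ be a closed subgerm, and let a map $\psi:T_0\to\Lambda$ and an isomorphism $\psi^*Z\simeq Z'|_{T_0}$ be given. Then both extend to $T$. It is \emph{formally versal} if, whenever $T$ is Artinian, $\psi$ extends to a map such that $\psi^*Z\simeq Z'$.
\end{definition}

A versal deformation is both $\mathcal L$-versal and rigid in the sense of \cite{Garay}: take $T_0=\{0\}$ and $T_0=\Lambda$ respectively.

\subsection{Weakly pyramidal germs}
For $y\in L$, let $l(y)$ be the dimension of the space spanned at $y$ by the Hamiltonian fields of the elements of $I$. The germ $L$ is \emph{pyramidal} if $\dim\{l=j\}\le j$ for all $j$.

\begin{definition}
The germ $L$ is \emph{weakly pyramidal} if the following holds for every prime $\pp\subset\OM_L$ with $\operatorname{depth}\OM_{L,\pp}=1$: at a general point $y$ of $Y=V(\pp)$, the span of the Hamiltonian fields of $I$ contains $T_yY$.
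\end{definition}

\begin{proposition}\label{P:weak}
Pyramidal germs are weakly pyramidal. So are the germs which satisfy Serre's condition $S_2$ and $\dim\{l\le n-2\}\le n-2$, in particular all normal germs.
\end{proposition}
\begin{proof}
The Hamiltonian flows of $I$ preserve $L$ and $l$. Let $j$ be the general value of $l$ on $Y$. If $T_yY$ is not in the span of the Hamiltonian fields, their flows sweep out from $Y$ a subset of $\{l=j\}$ of dimension greater than $j$. This proves the first assertion.

Under $S_2$, the primes of depth one have height one, so $j\ge n-1$ in the second case. If $j=n$, the fields span $T_yL$. If $j=n-1$, then $Y$ is a component of the singular locus, so the fields are tangent to $Y$ and span $T_yY$.
\end{proof}

\subsection{Deformations as closed one-forms}\label{SS:forms}
A general Lagrangian plane meets the tangent cone of $L$ only at the origin. We may therefore choose Darboux coordinates $(q,p)$ such that $q:L\to\CM^n$ is finite, say of degree $\mu$. Put $\OM=\CM\{q\}$ and $p^0=p|_L$. Choose generators $f_1,\dots,f_r\in\OM[p]$ of $I$, and a function $\theta\in\OM_L$ which separates the $\mu$ sheets over a general point.

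The matrix $(\partial f_j/\partial p_k)$ has rank $n$ at the general points of $L$. Hence there are a non-zero multiple $\Delta\in\OM$ of the discriminant of $\theta$ and elements $a_{ij}\in\OM_L$ such that
\begin{equation}\label{E:Delta}
\sum_j a_{ij}\,\frac{\partial f_j}{\partial p_k}=\Delta\,\delta_{ik}\quad\text{on }L.
\end{equation}
The ring $\M=\OM_L[1/\Delta]$ is \'etale over $\OM[1/\Delta]$, so the derivations $\partial_i=\partial/\partial q_i$ act on it. We identify $\alpha\in\M^n$ with the form $\sum\alpha_i\,dq_i$. The form $p^0dq$ is closed. We put $X_j=\sum_i(\partial f_j/\partial p_i)\,\partial_i$.

Let $h\mapsto h^\sharp$ be a $\CM$-linear section of $\OM[p]\to\OM_L$; it will be specified in Section \ref{SS:norms}. Let $A$ be a local Artin algebra.

\begin{lemma}\label{L:forms}
Deformations over $A$ correspond bijectively to the pairs $(\alpha,g)\in(\M^n\oplus\OM_L^r)\otimes\mm_A$ such that $\alpha$ is closed and
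\begin{equation}\label{E:flat}
(f_j+g_j^\sharp)(q,p^0+\alpha)=0,\qquad j=1,\dots,r.
\end{equation}
The ideal $\Jt$ is generated by the $f_j+g_j^\sharp$, and it is the kernel of $F\mapsto F(q,p^0+\alpha)$. In particular $\alpha$ determines the deformation.
\end{lemma}
\begin{proof}
Let $Z$ be a deformation. By flatness, $\sharp$ induces an isomorphism $\OM_L\otimes A\to\OM_Z$, and this defines $g$. Moreover $\OM_Z$ embeds in $\OM_Z[1/\Delta]$, which is canonically $\M\otimes A$ by \'etaleness. The image of $p$ defines $\alpha$. A graph is Lagrangian exactly when the form is closed.

Conversely, given $(\alpha,g)$, define $Z$ by the $f_j+g_j^\sharp$. In the sequence $\OM_L\otimes A\to\OM_Z\to\M\otimes A$ the first map is onto. The composite is injective, because it is a map of free $A$-modules which is injective modulo $\mm_A$. So $\OM_Z$ is free over $A$ and $\Jt$ is the stated kernel. It is closed under the bracket since $\alpha$ is closed.
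\end{proof}

In all inductions on the length of $A$, we denote by $\e$ a non-zero element of $\mm_A$ with $\e\mm_A=0$.

\begin{lemma}\label{L:iso}
If two isomorphic deformations over $A$ are equal modulo $\e$, their one-forms differ by $\e\,dH$ for some $H\in\OM_L$.
\end{lemma}
\begin{proof}
The isomorphism is the exponential of a Hamiltonian field with coefficients in $\mm_A$. Modulo $\e$, this field preserves the common reduction $\bar Z$, so its Hamiltonian has zero differential on $\bar Z$. The kernel of $d$ on $\OM_L$ is $\CM$. By flatness and induction on the length, its kernel on $\OM_{\bar Z}$ is $A/\e$.

The reduced Hamiltonian therefore lifts to an element of $\mm_A\Jt+\mm_A$, whose flow preserves the first deformation. Composing with the inverse of this flow, we may assume that the isomorphism is the identity modulo $\e$. It is then generated by a Hamiltonian $\e H$, and it changes $\alpha$ by $\pm\e\,d(H|_L)$.
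\end{proof}

\section{The versality theorems}
\subsection{Statement of the results}

\begin{theorem}\label{T:versal}
Let $L$ be any reduced Lagrangian germ. Every formally versal deformation of $L$ is versal. In particular, a deformation with smooth base is versal, and hence rigid, if its Kodaira--Spencer map is surjective.
\end{theorem}

\begin{theorem}\label{T:exist}
Let $L$ be weakly pyramidal. Then $T^1_L$ is finite dimensional, and $L$ has a versal deformation over an analytic germ $\Lambda$ with $T_0\Lambda=T^1_L$. Every deformation of $L$ is induced from it by a unique map.
\end{theorem}

\begin{theorem}\label{T:counter}
There is a germ $L$, the union of two Lagrangian manifolds, such that $T^1_L$ is finite dimensional and no analytic deformation of $L$ induces all its deformations over Artinian bases. In particular, $L$ has no versal deformation.
\end{theorem}

\noindent\emph{Remark.} Theorem \ref{T:counter} concerns the usual notion of versality, in which non-reduced bases are allowed. Its example is not Cohen--Macaulay. We do not know whether the finiteness of $T^1_L$ implies the existence of a versal deformation for complete intersections.

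\subsection{A complete intersection which is not pyramidal}
Consider the space $\CM^6$ of pairs $(P,Q)$ of polynomials in $x$, where $P$ is monic of degree $3$ and $\deg Q\le2$. If $x_i$ are the roots of $P$, the form
$$\sum Q(x_i)\,dx_i=-\sum\operatorname{Res}\,(Q\,\delta P/P)$$
identifies this space with $T^*\CM^3$. Let $L$ be defined by the three equations which express that $P$ divides $Q^3-x^6$. It is a chart of the Hilbert scheme of three points on the curve $y^3=x^6$ (compare \cite{BGS}).

On $L$, write $Q^3-x^6=GP$. The differential of the equations is $3Q^2\delta Q-G\,\delta P$ modulo $P$, so that
$$3-l=\dim\CM[x]/(P,G,Q^2).$$
Where $P(0)\ne0$, the space $L$ is \'etale over the space of the $P$'s. It is Lagrangian there, being generically a product of three plane curves. If $P$ vanishes to order $e\ge1$ at $0$, then $Q(0)=0$, and the pair $(P,Q)$ depends on $(3-e)+(e-1)=2$ parameters. So $L$ is a generically reduced, hence reduced, Lagrangian complete intersection.

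The only possible common root of $P$ and $Q$ is $0$. If $l\le1$, then $x^2$ divides $P$ and $G$, which forces $Q=ax^2$. Near the point $(x^3,0)$, it follows that $\{l\le1\}$ is the line $P=x^3$, $Q=ax^2$. On this line $l=0$.

Thus $L$ is not pyramidal at $(x^3,0)$. By Proposition \ref{P:weak} and Theorem \ref{T:exist}, the space $T^1_L$ is nevertheless finite dimensional at this point and at all nearby points. This disproves the conjecture of \cite[Section 1.5]{Garay}.

\section{Proof of the versality theorem}
\subsection{Laurent expansions}\label{SS:norms}
We say that a property of $\rho\in\mathbb R_{>0}^n$ holds \emph{for small $\rho$} if it holds when $\rho_n$ is small enough, $\rho_{n-1}$ is small enough in terms of $\rho_n$, and so on. Finitely many such properties hold simultaneously for small $\rho$.

Order the exponents lexicographically and put $|a|=\sum|a_i|$. If $f\in\OM$ has lowest exponent $a$, then for all $C,\delta>0$
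\begin{equation}\label{E:dom}
\sum_{b\neq0}|f_{a+b}|\,C^{|b|}\rho^b<\delta\qquad\text{for small }\rho.
\end{equation}
This is seen by grouping the terms according to the first non-zero entry of $b$, which is positive.

The lowest term of $\Delta$ thus dominates the sum of the moduli of the others on a logarithmically convex Reinhardt domain in $(\CM^*)^n$, which contains the tori $|q_i|=\rho_i$ for small $\rho$. Over this domain $L$ is an unramified covering, split by the functions $q_i^{1/\mu!}$. So an element of $\M$ has $\mu$ Laurent expansions, one on each sheet, with exponents in $\frac1{\mu!}\ZM^n$. They do not depend on the torus, and they determine the element. We regard $\M$ as a space of $\mu$-tuples of Laurent series.

For small $\rho,\rho'$, for $1\le R\le\infty$ and for $j=-1,0,1$, put
$$\|y\|_j^2=\sum_a|y_a|^2w_j(a)^2,\qquad w_j(a)=(1+|a|)^{n+j}e^{|a|}\min(\rho^a,R\rho'^a).$$
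We use the same notation for tuples of series. A linear operator defined independently of $\rho,\rho',R$ is called \emph{bounded} if, for small $\rho$ and $\rho'$, it is bounded for the three norms uniformly in $R$. The sign $\lesssim$ involves a constant independent of $R$. We have
\begin{equation}\label{E:weight}
w_j(a+b)\le w_j(a)\nu(b),\qquad \nu(b)=(1+|b|)^{n+1}e^{|b|}(\rho^b+\rho'^b).
\end{equation}
Hence multiplication by $f$ has norm at most $\sum|f_b|\nu(b)$. In particular, multiplication by a fixed element of $\M$ is bounded. By \eqref{E:dom}, so is division by a fixed non-zero element of $\OM$.

For $R=\infty$ and $j\geq0$, the series of finite norm form a Hilbert space on which the product is continuous. They converge for $e^{-1}\rho_i<|q_i|<e\rho_i$. Finite values of $R$ will only be used in Section 4, to pass from one radius to another.

Let $\iota(y)=(\sum_e\theta_e^ky_e)_{0\le k<\mu}$, where $e$ runs over the sheets. The operator $\iota$ and its inverse are bounded, and
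$$\iota(\OM_L)\subset\OM^\mu,\qquad\iota^{-1}(\OM^\mu)\subset\Delta^{-1}\OM_L .$$
Given $y_1,\dots,y_s\in\M$, there are bounded operators $c_i$ with values in $\OM$ such that
\begin{equation}\label{E:coef}
y=\sum_i c_i(y)\,y_i\qquad\text{for all }y\in\textstyle\sum_i\OM y_i .
\end{equation}
To obtain them, multiply by a power of $\Delta$, apply $\iota$, discard the exponents outside $\NM^n$, and use the division theorem (Proposition \ref{P:div}).

Take for the $y_i$ monomials $(p^0)^{\gamma_i}$ which generate $\OM_L$, and put $y^\sharp=\sum c_i(y)p^{\gamma_i}$. On $\OM_L$ this is the section used in Lemma \ref{L:forms}. The operator $P:y\mapsto y^\sharp|_L$ is a bounded projection onto $\OM_L$.

We modify $P$ so that it kills the space $\CM^\mu$ of tuples of constants. Since all components of $L$ contain the origin, $\CM^\mu\cap\OM_L=\CM$. Using finitely many coefficients of $y-Py$, we can therefore define a bounded operator $\lambda$ with values in $\CM^\mu$, which vanishes on $\OM_L$ and satisfies $\lambda c-c\in\CM$ for $c\in\CM^\mu$. Let $\Pi y$ be $P(y-\lambda y)$ minus its value at the origin. Then $\Pi$ is bounded and takes values in the maximal ideal $\mm_L$. It vanishes on $\CM^\mu$, and $\Pi h=h-h(0)$ for $h\in\OM_L$.

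Finally, for a one-form $\alpha$, define on each sheet
$$\textstyle\int\alpha=\displaystyle\sum_{a\ne0}\frac{\sum_ia_i(q_i\alpha_i)_a}{\sum_ia_i^2}\,q^a .$$
Then $\|\int\alpha\|_j\lesssim\|\alpha\|_{j-1}$. If $\alpha$ is closed, then
\begin{equation}\label{E:int}
\alpha=d\textstyle\int\alpha+\sum_i(q_i\alpha_i)_0\,dq_i/q_i .
\end{equation}
For $h\in\OM_L$ we have $\Pi\int dh=h-h(0)$.

\subsection{The normal form}
Let $Z$ be a deformation over $T$. Over a neighbourhood of a small torus it consists of $\mu$ graphs $p=p_e(t,q)$. The Laurent coefficients of $\alpha=p_e-p^0_e$ are elements of $\OM_T$. They commute with base change, and they determine $Z$ by Lemma \ref{L:forms} and Krull's intersection theorem. We call a form $\alpha$ \emph{normal} if $\Pi\int\alpha=0$. We call $Z$ normal if its form is normal modulo every power of $\mm_T$.

\begin{proposition}\label{P:normal}
Two isomorphic normal deformations are equal. Every deformation $Z$ has an isomorphism $\sigma_Z$ onto a normal deformation, and $\sigma_Z$ commutes with base change.
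\end{proposition}
\begin{proof}
It suffices to prove the first assertion over Artin algebras. By induction on the length and Lemma \ref{L:iso}, the two forms differ by $\e\,dH$. Normality gives $H=H(0)$, so they are equal.

For the second assertion, we look for $\sigma_Z:(q,p)\mapsto(\tilde q,\tilde p)$ of the form
$$q=\tilde q+\partial_ph^\sharp(\tilde q,p),\qquad \tilde p=p+\partial_qh^\sharp(\tilde q,p),$$
where $h$ takes its values in $\mm_L$ and vanishes at the origin of $T$. Over an Artin algebra, adding $\e h'$ to $h$ adds $\e\,dh'$ to the form of $\sigma_Z(Z)$, and hence adds $\e h'$ to its image under $\Pi\int$. By induction there is exactly one $h$ such that $\sigma_Z(Z)$ is normal. This gives a formal solution which commutes with base change. It remains to prove its convergence.

Embed $T$ in $(\CM^k,0)$. Take $R=\infty$ and $\rho$ small, so that the $p_e$ extend to holomorphic functions of $t\in(\CM^k,0)$ and of $q^{1/\mu!}$ for $e^{-3}\rho_i<|q_i|<e^3\rho_i$. For $h\in\mm_L$ with $\|h\|_1$ small, consider on each sheet the equation
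$$p=p_e\big(t,\tilde q+\partial_ph^\sharp(\tilde q,p)\big).$$
The unknown $p$ is a vector of Laurent series in $\tilde q$, close to $p^0$ for $\|\cdot\|_0$. The right hand side is given by a Taylor series which converges in this norm. It is thus holomorphic in $(t,h,p)$, and it is independent of $p$ when $h=0$. The implicit function theorem gives a holomorphic solution $p(t,h)$. Then
$$\alpha(t,h)=p(t,h)+\partial_qh^\sharp(\tilde q,p(t,h))-p^0$$
is holomorphic from $\|\cdot\|_1$ to $\|\cdot\|_0$. Since $p^0dq$ is closed, its derivative with respect to $h$ at $(0,0)$ is $h\mapsto dh$.

The operator $\int$ regains the lost derivative. So $\Pi\int\alpha(t,h)$ is holomorphic from $\|\cdot\|_1$ to $\|\cdot\|_1$, and its derivative with respect to $h$ at $(0,0)$ is the identity of $\mm_L$. A second application of the implicit function theorem gives a holomorphic solution $h(t)$ of $\Pi\int\alpha=0$. On each infinitesimal neighbourhood of the origin in $T$, the form $\alpha(t,h(t))$ is that of the transformed deformation. Hence $h(t)$ restricts on $T$ to the formal solution.
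\end{proof}

\subsection{End of the proof}
Let $Z$ be formally versal over $\Lambda$, and let $Z'$ be a deformation over $T$. We may assume that both are normal. Let $B\subset\Lambda\times T$ be the subgerm defined by the equality of the Laurent coefficients of their forms. By Proposition \ref{P:normal}, a map to $\Lambda\times T$ factors through $B$ if and only if the two pull-backs are isomorphic, and in that case they are equal.

Formal versality says that $B\to T$ has the infinitesimal lifting property. It is therefore smooth, that is, $B\simeq T\times(\CM^s,0)$. So every section over $T_0$ extends to $T$, which gives the extension of $\psi$.

To extend the isomorphism, we must lift an automorphism $\varphi_0$ of $Z'|_{T_0}$ to $Z'$. By extending its generating function, we lift $\varphi_0$ to a Poisson automorphism $\varphi$ of $T\times\CM^{2n}$. By Proposition \ref{P:normal}, the map $\sigma_{Z'}^{-1}\sigma_{\varphi(Z')}\varphi$ preserves $Z'$. It restricts to $\varphi_0$, because $\varphi(Z')=Z'$ over $T_0$. So $Z$ is versal.

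Finally, assume that $\Lambda$ is smooth and that the Kodaira--Spencer map of the normal deformation $Z$ is onto. Let $Z'$ be normal over $A$, and induced from $Z$ modulo $\e$. Lift the inducing map to a map $\psi$ defined over $A$. The forms of $Z'$ and $\psi^*Z$ differ by $\e\beta$, where $\beta$ is closed and normal. Subtracting the equations \eqref{E:flat} gives $\beta(X_j)\in\OM_L$ for all $j$. So $\beta$ is the form of a normal first order deformation. By hypothesis, it is the derivative of the form of $Z$ along some $v\in T_0\Lambda$. Then $\psi+\e v$ induces $Z'$. Thus $Z$ is formally versal, and Theorem \ref{T:versal} is proved.

\section{Proof of the existence theorem}
\subsection{The a priori estimate}
Let $L$ be weakly pyramidal. Choose a filtration by $\OM_L$-modules
$$\OM_L=M_0\subset M_1\subset\dots\subset M_m=\Delta^{-2}\OM_L$$
such that each $M_i/M_{i-1}$ is a torsion free $\OM_L/\pp_i$-module, where $\pp_i$ is an associated prime of $\OM_L/\Delta^2\OM_L$. Such a filtration exists. Indeed, if $\pp$ is a maximal associated prime of a finite module $Q$, then $(0:_Q\pp)$ is torsion free over $\OM_L/\pp$, and the quotient of $Q$ by it embeds in a power of $Q$.

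The primes $\pp_i$ have depth one. Before introducing the norms, we make a general linear change of $q$ and the dual change of $p$. After this, each $V(\pp_i)$ is finite over the space of the first $\dim V(\pp_i)$ coordinates.

\begin{proposition}\label{P:est}
Let $\alpha$ be a closed normal form whose coefficients are $\mu$-tuples of Laurent series, and let $g\in\OM_L^r$. If $\|\alpha\|_0$ and $\|g\|_0$ are finite, then
$$\|\alpha\|_0+\|g\|_0\lesssim K:=\sum_j\|\alpha(X_j)+g_j\|_0+\|\alpha\|_{-1}.$$
\end{proposition}
\begin{proof}
We write $y\in M+O_j$ if $y=y'+y''$ with $y'\in M$ and $\|y''\|_j\lesssim K$. Put $S=\int\alpha$. By \eqref{E:int},
\begin{equation}\label{E:S}
\|S\|_1<\infty,\qquad\|S\|_0\lesssim K,\qquad X_jS\in\OM_L+O_0\quad\text{for all }j .
\end{equation}
These properties are preserved when a term $O_1$ is subtracted from $S$. We show by descending induction on $i$ that $S\in M_i+O_1$.

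\emph{First step.} By \eqref{E:Delta}, we have $\Delta\partial_kS\in\OM_L+O_0$ for all $k$. So $y=\iota(\Delta S)$ satisfies $q_k\partial_ky\in\OM^\mu+O_0$. The operator $q_k\partial_k$ multiplies $y_a$ by $a_k$. Hence the part of $y$ with exponents outside $\NM^n$ is $O_1$. This gives $S\in\Delta^{-2}\OM_L+O_1$.

\emph{Inductive step.} We may assume that $S\in M_i$. Put $\pp=\pp_i$, $k=\dim V(\pp)$ and $\OM'=\CM\{q_1,\dots,q_k\}$. For each $l>k$, a Weierstrass polynomial in $\OM'[q_l]$ annihilates $M_i/M_{i-1}$, and its lowest monomial is a power of $q_l$. Apply \eqref{E:coef} to generators of $M_i$, and divide the coefficients by the ideal of these polynomials. We obtain finitely many $y_e\in M_i$ and bounded operators $c_e$, with values in $\OM'$, such that
$$y-\sum_ec_e(y)y_e\in M_{i-1}\qquad\text{for all } y\in M_i.$$
The quotient $M_i/M_{i-1}$ is finite and torsion free over $\OM'$. So there is an $\OM'$-linear map $\pi:M_i\to\OM'^s$ with kernel $M_{i-1}$. Put $\phi(c)=\sum c_e\pi(y_e)$. The formula $\pi(y)=\phi(c(y))$ shows that $\pi$ is bounded.

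Write $S=S'+\sum c_ey_e$, where $c=c(S)$. Expanding $S'$ in generators of $M_{i-1}$ by \eqref{E:coef} and using the Leibniz rule, we get $X_jS'\in M_{i-1}+O_0$. Hence, by \eqref{E:S},
$$\sum_eX_j(c_e)\,y_e\in M_{i-1}+O_0 .$$
As $L$ is weakly pyramidal, the matrix $(\partial f_j/\partial p_l)_{l\le k}$ has rank $k$ at a general point of $V(\pp)$. So there are $b_{lj}\in\OM_L$ and a non-zero $\Delta'\in\OM'$ such that
$$\sum_jb_{lj}\,\partial f_j/\partial p_{l'}\equiv\Delta'\delta_{ll'}\pmod\pp\qquad(l,l'\le k).$$
The $c_e$ depend only on $q_1,\dots,q_k$, and $\pp y_e\subset M_{i-1}$. Therefore
$$\Delta'\sum_e(\partial_lc_e)\,y_e\in M_{i-1}+O_0\qquad(l\le k).$$
The error term lies in $M_i$, so we may apply $\pi$. After dividing by $\Delta'$, we get $\|\phi(\partial_lc)\|_0\lesssim K$. Since $\|c\|_0\lesssim K$, it follows that $\|\partial_l\phi(c)\|_0\lesssim K$ for all $l\le k$, and so $\|\phi(c)\|_1\lesssim K$.

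By Proposition \ref{P:div} over $\OM'$, there is $c'$ with $\phi(c')=\phi(c)$ and $\|c'\|_1\lesssim K$. Then $S-\sum c'_ey_e$ lies in $\ker\pi=M_{i-1}$. This completes the induction.

\emph{Conclusion.} We have shown that $\int\alpha=h+S''$ with $h\in\OM_L$ and $\|S''\|_1\lesssim K$. Normality gives $h-h(0)=-\Pi S''$, so $\|dh\|_0\lesssim K$. By \eqref{E:int}, $\|\alpha\|_0\lesssim K$. The bound for $g$ follows from the definition of $K$.
\end{proof}

On large exponents, $\|\cdot\|_{-1}$ is arbitrarily small compared with $\|\cdot\|_0$. Hence there is a number $a_0$, independent of $R$, such that
\begin{equation}\label{E:fred}
\|\alpha\|_0+\|g\|_0\lesssim\sum_j\|\alpha(X_j)+g_j\|_0+\sum_{|a|\le a_0}|\alpha_a| .
\end{equation}

\subsection{Construction of the versal deformation}
Fix a small $\rho$ and take $R=\infty$. Let $\mathcal E$ be the Hilbert space of the pairs $(\alpha,g)$ of Proposition \ref{P:est}. The left hand sides of \eqref{E:flat} define a continuous polynomial map $\Psi$ from $\mathcal E$ to a Hilbert space, and
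$$\Psi'(0)(\alpha,g)=(\alpha(X_j)+g_j)_j .$$
By \eqref{E:fred}, $\Psi'(0)$ has finite dimensional kernel and closed range.

Solve the component of the equation $\Psi=0$ along this range by the implicit function theorem. The remaining components generate an ideal in the local ring of $\ker\Psi'(0)$. This ideal defines a finite dimensional analytic germ $\Lambda$, whose points with values in $A$ are the solutions of $\Psi=0$ in $\mathcal E\otimes\mm_A$.

We claim that these solutions are exactly the normal deformations over $A$. Expand $(\alpha,g)$ in a basis of $\mm_A$ adapted to the $\mm_A$-adic filtration. The equations \eqref{E:flat} then take the triangular form
\begin{equation}\label{E:tri}
\Psi'(0)(\alpha^{(i)},g^{(i)})=\text{a polynomial in the preceding coefficients}.
\end{equation}
If $(\alpha,g)$ is a point of $\Lambda$, then \eqref{E:Delta} and induction show that every $\alpha^{(i)}$ lies in $\M^n$. By Lemma \ref{L:forms}, $(\alpha,g)$ is a normal deformation.

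Conversely, let $(\alpha,g)$ be a normal deformation. Choose $\rho'$ so small that its coefficients have finite norm for every finite $R$. Assume inductively that the coefficients preceding the $i$-th one lie in $\mathcal E$. Then the right hand side of \eqref{E:tri} has finite norm for $R=\infty$. So \eqref{E:fred} bounds the norm of $(\alpha^{(i)},g^{(i)})$ independently of $R$. Letting $R$ tend to infinity, we see that this pair lies in $\mathcal E$. The claim is proved.

The functions $f_j+g_j^\sharp$ define a subgerm $Z\subset\Lambda\times\CM^{2n}$, which is a deformation of $L$ over every infinitesimal neighbourhood of the origin. It is therefore flat, and by Krull's theorem its ideal is closed under the bracket. By the claim and Proposition \ref{P:normal}, the map $\operatorname{Hom}(T,\Lambda)\to\Def_L(T)$ is bijective for Artinian $T$. In particular $T^1_L=T_0\Lambda$, inducing maps are unique, and $Z$ is versal by Theorem \ref{T:versal}. This proves Theorem \ref{T:exist}.

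\section{A Lagrangian germ with no versal deformation}
\subsection{A system of functional equations}
Let $B$ be the germ of $\CM^2$ at $(1,0)$, with coordinates $x,y$. Let $V$ be the $\QM$-vector space with generators $x,y,W,Y_1,Y_2,A_i,C_i$ $(1\le i\le4)$ and relations
\begin{gather*}
A_3+A_4=2A_1+2A_2,\qquad C_3+C_4=2C_1+2C_2,\\
4(Y_2-Y_1)=A_3-A_4+C_3-C_4 .
\end{gather*}
Consider its subspaces
\begin{gather*}
U_1=\langle x,A_1,Y_1\rangle,\quad U_2=\langle y,A_2,C_2\rangle,\quad U_3=\langle x+y,A_3\rangle,\\
U_4=\langle x-y,A_4\rangle,\quad U_5=\langle W,C_1\rangle,\quad U_6=\langle W+A_2,C_3\rangle,\\
U_7=\langle W-A_2,C_4\rangle,\quad U_8=\langle A_1+y,Y_2\rangle .
\end{gather*}
Define a linear map $u^0:V\to\OM_B$, sending $x,y$ to the coordinates, by
\begin{gather*}
(A_i)=\big(x^2,\ y^2,\ (x+y)^2,\ (x-y)^2\big),\qquad Y_1=\tfrac23x^3,\qquad Y_2=\tfrac23(x^2+y)^{3/2},\\
W=\frac{Y_2-Y_1-xy}{y^2}=\frac1{4x}-\frac y{24x^3}+\cdots,\\
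(C_i)=\big(W^2,\ y^4,\ (W+y^2)^2,\ (W-y^2)^2\big).
\end{gather*}
The listed generators of each $U_i$ become distinct powers of the first one, up to constant factors, and the first one is a submersion. The eight foliations obtained in this way are distinct. It follows that $U_i\cap U_j=0$ for $i\ne j$.

A \emph{web} over $T$ is a linear map $u:V\to\OM_{T\times B}$ which reduces to $u^0$, sends $x,y$ to the coordinates, and satisfies $du(v)\wedge du(v')=0$ whenever $v,v'$ lie in the same $U_i$. Differentials are relative to $T$. The last condition says that the elements of $U_i$ are functions of its first generator, with parameters in $T$.

Suppose that $f,g$ are local coordinates and that
$$\Phi_3(f+g)+\Phi_4(f-g)=2\Phi_1(f)+2\Phi_2(g).$$
Applying $\partial_f\partial_g$ gives $\Phi_3''(f+g)=\Phi_4''(f-g)$, so all the $\Phi_i$ are polynomials of degree at most two. We use this for $(f,g)=(x,y)$, and for $(f,g)=(W,A_2)$ at a nearby point where $y\ne0$. It shows that, in any web, $A_1,\dots,A_4,C_3,C_4$ are quadratic polynomials in $x$, $y$, $x+y$, $x-y$, $W+A_2$, $W-A_2$ respectively. Let $\kappa(u)$ be the list of their coefficients. These are elements of $\OM_T$, and they commute with base change.

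\begin{lemma}\label{L:web}
The webs over the double point form a finite dimensional space. There is a compatible system $\hat u$ of webs over the rings $\CM[\tau]/\tau^k$ such that $\kappa(\hat u)$ is a polynomial $\hat\kappa(\tau)$ with the following property: no web $u$ over $(\CM,0)$ satisfies $\kappa(u)=\hat\kappa(\tau(t))$ for a non-zero $\tau(t)\in t\,\CM\{t\}$.
\end{lemma}
\begin{proof}
Write $Y_2=\Phi(A_1+y)$. For a first order variation which leaves $\kappa$ unchanged, the third relation gives
$$\delta\Phi(x^2+y)-\delta Y_1(x)=y^2\delta W .$$
Differentiating with respect to $y$ at $y=0$, we see that $\delta\Phi$ is constant. Then $\delta Y_1=\delta\Phi$ and $\delta W=0$. The second relation shows that $\delta C_1=-\delta C_2$ is constant. This proves the first assertion.

Define $\hat\kappa(\tau)$ by $A_1=x^2$, $A_2=y(y-\tau)$ and
\begin{gather*}
A_3=(x+y)^2-\tau(x+y),\qquad A_4=(x-y)^2+\tau(x-y),\\
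C_3=(W+A_2)^2,\qquad C_4=(W-A_2)^2 .
\end{gather*}
The first relation holds, and the second holds with $C_1=W^2$ and $C_2=A_2^2$. The third becomes
$$\Phi(x^2+y)-Y_1(x)=xy-\tau x/2+y(y-\tau)W .$$
Setting $y=0$ and then $y=\tau$, we see that it can be solved for $Y_1$ and $W$ if and only if
$$\Phi(w+\tau)-\Phi(w)=\tau\sqrt w .$$
This equation has the formal solution $\Phi=\sum_k\frac{B_k}{k!}\tau^k\partial_w^k(\frac23w^{3/2})$, where the $B_k$ are the Bernoulli numbers. This defines $\hat u$.

If $\tau=\tau(t)\ne0$, every solution which is a formal series in $t$ has the same derivative with respect to $w$. Its value at $w=1$ is $\sum_kB_k\binom{1/2}{k}\tau(t)^k$. After a change of parameter, $\tau(t)$ is a power of $t$. The series diverges, since $|B_{2k}|\sim2(2k)!/(2\pi)^{2k}$ while $\binom{1/2}{k}$ decreases only polynomially.
\end{proof}

We shall construct $L$ so that its deformations are these webs.

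\subsection{A hyperplane arrangement}
A \emph{flat} of an arrangement of hyperplanes in $V$ is an intersection of some of them. The \emph{rank} of a subspace $F\subset V$ is the dimension of the space spanned by the differentials $du^0(v)$, $v\in F$, at the base point. These differentials have rational coefficients.

\begin{lemma}\label{L:arr}
There is a finite arrangement in which every $U_i$ is a flat, and in which every flat $F$ either lies in some $U_i$ and has rank $\min(1,\dim F)$, or has rank $\min(2,\dim F)$.
\end{lemma}
\begin{proof}
Let $V'$ be the kernel of $du^0$ at the base point. We add hyperplanes one at a time, keeping the following properties for all flats $F$:
\begin{itemize}
\item[(i)] each $F\cap U_j$ is zero or not contained in $V'$;
\item[(ii)] $F$ lies in some $U_j$ or has rank $\min(2,\dim F)$.
\end{itemize}
Both hold for $F=V$. Given $i$, choose a hyperplane $H\supset U_i$ which contains none of the spaces $F$, $F\cap V'$, $F\cap U_j\cap V'$, except those which lie in $U_i$.

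We check (i) for $F\cap H$. This is clear for $j=i$, so let $j\ne i$ and $G=F\cap U_j\neq0$. Then $G\cap V'$ is a hyperplane of $G$. If $G\cap H\subset V'$, then $G\cap H=G\cap V'$. By the choice of $H$, this space lies in $U_i\cap U_j=0$.

For (ii), we may assume that $F$ lies in no $U_j$. If $\dim F\le2$, then $F\cap V'=0$ and there is nothing to prove. Otherwise $F\cap H$ has rank $2$, unless $H$ contains the non-zero space $F\cap V'$. In that case $F\cap V'\subset U_i$, and the inclusion $F\cap V'\subset F\cap U_i$ is strict by (i). So $F\cap U_i$ is a hyperplane of $F$, and $F\cap H\subset U_i$.

After $\dim V$ such steps for each $i$, every $U_i$ is a flat.
\end{proof}

Let $h_\chi$, $\chi\in E$, be equations of the hyperplanes constructed above. They give an exact sequence
$$0\to V\to\QM^E\to\Gamma\otimes\QM\to0,$$
where $\Gamma$ is a lattice. Since $U_1\cap U_2=U_3\cap U_4=0$, the hyperplanes still have zero intersection when any one of them is omitted. So the images $c_\chi$ of the basis vectors of $\QM^E$ are non-zero. After rescaling the $h_\chi$, we may assume that the $c_\chi$ are primitive vectors of $\Gamma$.

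Every linear map $u:V\to\OM_{T\times B}$ can be written as $u=\sum u_\chi h_\chi$. The vector $(u_\chi)$ is unique modulo the vectors $(f(c_\chi))_\chi$, $f\in\Gamma^*$. We fix $(u^0_\chi)$, and we consider only vectors $(u_\chi)$ which reduce to it.

For $J\subset E$, let $G_J\subset\OM_{T\times B}^J$ be the submodule generated by the vectors
$$(f(c_\chi))_{\chi\in J}\quad(f\in\Gamma^*),\qquad(\partial_xu_\chi)_{\chi\in J},\qquad(\partial_yu_\chi)_{\chi\in J}.$$
The quotient $Q_J=\OM_{T\times B}^J/G_J$ is the cokernel of the Jacobian matrix of $u$ on the flat $V\cap\QM^J$. By Lemma \ref{L:arr}, a deformation $u$ of $u^0$ which fixes $x$ and $y$ is a web if and only if all the $Q_J$ are free.

\subsection{The generating function}
Choose a finite set $\Ft=-\Ft\subset\Gamma^*$ which contains a basis of $\Gamma^*$, twice this basis, and twice a basis of each $c_\chi^\perp$. Introduce variables $X=(\xi_f,\eta_\chi)$, for $f\in\Ft$ and $\chi\in E$, and the \emph{special} monomials
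$$m_\chi=\eta_\chi^{d_\chi}\prod_f\xi_f^{1+\max(0,-f(c_\chi))},\qquad m'_\chi=\eta_\chi^{d_\chi}\prod_f\xi_f^{1+\max(0,f(c_\chi))}.$$
The integers $d_\chi\ge3$ are chosen so that all special monomials have the same degree $D$. The exponents of two distinct special monomials are at $\ell^1$-distance at least $6$.

Take a variable $\ell_\chi$ for each $\chi$, and a variable $z_m$ for each non-special monomial $m$ of degree $D$. Put
$$S_u=\sum_\chi\ell_\chi\,(m'_\chi-e^{u_\chi}m_\chi)+\sum_mz_m\,m,\qquad S=S_{u^0}.$$
These are functions of $q=(x,y,X,\ell,z)$. We denote by $\Jac(S_u)$ the ideal generated by the partial derivatives with respect to $q$.

\begin{lemma}\label{L:jac}
The algebra $\OM_{T\times\CM^n}/\Jac(S_u)$ is flat over $T$ if and only if all the $Q_J$ are free.
\end{lemma}
\begin{proof}
The ideal is homogeneous in $X$ and in $(\ell,z)$. So it suffices to examine the graded pieces of the corresponding quotient of $\OM_{T\times B}[X,\ell,z]$. We sort them by their degree in $X$.

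Every monomial of degree $D+1$ has a non-special divisor of degree $D$, so the pieces of degree greater than $D$ vanish. The pieces of degree less than $D-1$ are free. In degree $D-1$, the relations are the $\partial S_u/\partial X_a$. They are independent over $\CM[\ell,z]$ at the closed point of $T\times B$, as one sees by specialising $S$ to $\sum X_a^D$. So this piece is flat.

The piece $N$ of degree $D$ is generated over $\OM_{T\times B}[\ell,z]$ by the classes $e_\chi$ of the $m_\chi$. For $a\ne b$, the element $X_a\,\partial S_u/\partial X_b$ gives the relation $\sum\lambda_{ab\chi}e_\chi$, the sum being taken over the $\chi$ such that $X_a$ divides $m_\chi$. Here $\lambda_{ab\chi}$ is a combination, with invertible coefficients, of the two variables $z_m$ with $m=m_\chi X_b/X_a$ and $m=m'_\chi X_b/X_a$. All these monomials are distinct, so we may take the $\lambda_{ab\chi}$ as part of the variables. The other relations come from $X_a\,\partial S_u/\partial X_a$, $\partial_xS_u$ and $\partial_yS_u$. Altogether, the relations are
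$$\lambda_{ab\chi}e_\chi\quad(X_a=\eta_\chi),\qquad\sum_\chi\lambda_{ab\chi}e_\chi\quad(X_a=\xi_f),\qquad\sum_\chi v_\chi e^{u_\chi}\ell_\chi e_\chi\quad(v\in G_E).$$
We call the variables of the first relations \emph{private}.

Decompose $N$ according to the monomials in the private variables. It becomes a direct sum of modules $N_J$ over the polynomial ring in the other variables, and every $J\subset E$ occurs. The module $N_J$ is the cokernel of a matrix with rows indexed by $J$. This matrix has $k\ge|E|$ columns of independent variables, together with the columns $(v_\chi e^{u_\chi}\ell_\chi)$ for $v\in G_J$.

As an $\OM_{T\times B}$-module, $N_J$ has $Q_J$ as a direct summand, spanned by the $\ell_\chi e_\chi$. If $N$ is flat over $T$, then so is $Q_J$. Its special fibre is free over $\OM_B$, so $Q_J$ is free.

Conversely, assume that all the $Q_J$ are free, and let $r_J$ be the rank of $G_J$. We may then take a matrix with $k+r_J$ columns. At the closed point of $T\times B$, a linear dependence between its rows with support $J'$ imposes $k+r_{J'}$ independent linear conditions on the variables. Such dependences form a family of projective dimension $|J'|-1$. Since $r_J-r_{J'}\le|J|-|J'|$, the maximal minors vanish in codimension at least $k+r_J-|J|+1$.

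When the maximal minors of a matrix over a polynomial ring have this generic codimension, the Buchsbaum--Rim complex is a free resolution of the cokernel \cite[Theorem A2.10]{Eisenbud}. So the Buchsbaum--Rim complex of our matrix is a complex of graded free modules which is acyclic at the closed point of $T\times B$. Its cokernel $N_J$ is therefore flat.
\end{proof}

\subsection{End of the proof}
Let $L_u$ be the union of the zero section and of the graph of $dS_u$, and put $L=L_{u^0}$. The two sheets of $L$ meet along $\{X=0\}$, which has codimension at least two in each of them. We have an exact sequence
$$0\to\OM_{L_u}\to\OM_{T\times\CM^n}^2\to\OM_{T\times\CM^n}/\Jac(S_u)\to0 .$$
By Lemma \ref{L:jac}, $L_u$ is a deformation of $L$ whenever $u$ is a web. Another choice of $(u_\chi)$ amounts to rescaling the variables $\xi,\ell,z$, so it gives an isomorphic deformation.

\begin{proposition}\label{P:webs}
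For every germ $T$, the map $u\mapsto L_u$ is a bijection from the webs over $T$ to $\Def_L(T)$.
\end{proposition}
\begin{proof}
\emph{Injectivity.} We may assume that $T$ is Artinian and that $u'_\chi=u_\chi+\e\,\delta u_\chi$. By Lemma \ref{L:iso}, the two forms differ by $\e\,dH$. The restrictions of $H$ to the two sheets agree modulo $\Jac(S)$, and the first restriction is constant. Hence $\sum\ell_\chi e^{u^0_\chi}\delta u_\chi\,m_\chi\in\Jac(S)$, which means that $(\delta u_\chi)\in G_E$. So $\delta u$ is the derivative of $u^0$ along a vector field on $B$. This field kills $x$ and $y$, and therefore $\delta u=0$.

\emph{Surjectivity.} Let $Z$ be a deformation. Away from $\{X=0\}$, it consists of the graphs of two closed forms. By Hartogs' theorem, these extend and define deformations $Z_0,Z_1$ of the two sheets. The map $\OM_Z\to\OM_{Z_0}\oplus\OM_{Z_1}$ has a flat target and is injective on the special fibre. So it is injective, with flat cokernel. After translating $Z_0$ to the zero section, $Z$ is the union of the zero section and of the graph of $dS_t$. Here $S_t$ is a deformation of $S$ whose Jacobian algebra is flat over $T$.

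Flatness gives $\Jac(S_t)\cap\ia\,\OM_{T\times\CM^n}=\ia\Jac(S_t)$ for every ideal $\ia\subset\mm_T$. We use this in the following form:
\begin{itemize}
\item[$(*)$] if $F\in\Jac(S_t)$ has all its Taylor coefficients in $\ia$, then its class in $(\ia/\mm_T\ia)\otimes\OM$ lies in $(\ia/\mm_T\ia)\otimes\Jac(S)$.
\end{itemize}

Apply Proposition \ref{P:div} to $\phi(v)=\sum v_i\partial_iS$, with coordinates centred at the base point. Consider the equation
$$\phi^-\big(S_t(q+v(q))-S(q)\big)=0,\qquad v\in\phi^-(\OM).$$
For small $\rho$ and $R=\infty$, its left hand side is holomorphic in $(t,v)$, and its derivative with respect to $v$ at the origin is the identity. By the implicit function theorem, we may assume after a change of coordinates that $S_t=S+h$, where $h$ has no exponent in the staircase of $\Jac(S)$.

Consider the connected torus of diagonal transformations of $X$ which, for every $\chi$, multiply $m_\chi$ and $m'_\chi$ by the same factor. Let it act on $\ell$ and $z$ so as to preserve $S$. Choose an element $\zeta$ of its Lie algebra on which no non-zero weight vanishes. Let $\ia$ be generated by the coefficients of the non-invariant monomials of $h$. Applying $(*)$ to $\zeta S_t=\zeta h$ gives $\ia=\mm_T\ia$. So $\ia=0$, and $h$ is invariant.

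We claim that $m_\chi$ and $m'_\chi$ are the only monomials in $X$ of their weight. The exponent of such a monomial differs from that of $m_\chi$ by $(f(\gamma))_{f\in\Ft}$ for some $\gamma\in\Gamma\otimes\QM$. Since $\Ft$ contains a basis of $\Gamma^*$, we have $\gamma\in\Gamma$. If $f\in\Ft$ is twice an element of $c_\chi^\perp$, then $f(\gamma)$ is even and $1\pm f(\gamma)\ge0$, so $f(\gamma)=0$. Thus $\gamma=sc_\chi$ with $s\in\ZM$. Taking $f\in\Ft$ with $f(c_\chi)\ge2$ and looking at the exponents of $\xi_{\pm f}$, we find $s\in\{0,1\}$. This proves the claim.

The torus contains the homotheties of $X$. So an invariant monomial of degree $j$ in $(\ell,z)$ has degree $jD$ in $X$. It lies in $\Jac(S)$ if $j\ge2$, or if $j=1$ and its factor in $X$ is non-special. Such monomials do not occur in $h$. By the claim, $h$ is a combination of $1$, the $\ell_\chi m_\chi$ and the $\ell_\chi m'_\chi$, with coefficients in $\OM_{T\times B}$. After rescaling the $\ell_\chi$, we get $S_t=S_u+g$ with $g\in\OM_{T\times B}$.

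Let $\lambda$ be a product of private variables, one for each $\chi$. The product of $\lambda$ with any form of degree $D$ in $X$ lies in the ideal generated by the derivatives of $S_t$ with respect to $X,\ell,z$. Hence $\lambda\,\partial_xg$ and $\lambda\,\partial_yg$ lie in $\Jac(S_t)$. Apply $(*)$ to the ideal generated by the Taylor coefficients of $\partial_xg$ and $\partial_yg$. Since $\Jac(S)\subset(X)$, this ideal is zero, and we may discard $g$.

By Lemma \ref{L:jac}, all the $Q_J$ are free. Taking $u(x)$ and $u(y)$ as new coordinates on $B$, we obtain a web.
\end{proof}

By Proposition \ref{P:webs} and Lemma \ref{L:web}, the space $T^1_L$ is finite dimensional. Suppose that a deformation over $\Lambda$ induces all deformations over Artinian bases, and let $u$ be the corresponding web. Define $\Lambda'\subset\Lambda\times(\CM,0)$ by the equations $\kappa(u)=\hat\kappa(\tau)$.

Every truncation of $\hat u$ is induced from $u$. So for every $k$ there is a homomorphism $\OM_{\Lambda'}\to\CM[\tau]/\tau^k$ which sends $\tau$ to $\tau$. The function $\tau$ is therefore not nilpotent on $\Lambda'$, and it is non-zero on some arc $(\CM,0)\to\Lambda'$. The pull-back of $u$ to this arc contradicts Lemma \ref{L:web}. This proves Theorem \ref{T:counter}.

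\section{Appendix: The division theorem}
The following is the classical division theorem of Grauert and Hironaka (see \cite{Grauert,Hauser}), adapted to the norms of Section \ref{SS:norms}. The \emph{staircase} of an ideal of $\OM$ is the set of the lowest exponents of its non-zero elements.

\begin{proposition}\label{P:div}
For every $\OM$-linear map $\phi:\OM^k\to\OM^l$, there is a bounded $\CM$-linear map $\phi^-:\OM^l\to\OM^k$ such that $\phi\phi^-\phi=\phi$ and $\phi^-\phi\phi^-=\phi^-$. If $l=1$, it can be chosen so that $y-\phi\phi^-y$ has no exponent in the staircase of the image of $\phi$. The same holds over each of the rings $\CM\{q_1,\dots,q_j\}$.
\end{proposition}
\begin{proof}
Let $l=1$. Choose finitely many $g_i=\phi(v_i)$, with lowest terms $q^{a_i}$, such that the sets $a_i+\NM^n$ cover the staircase. Partition the staircase into subsets $D_i\subset a_i+\NM^n$. For a series $u$, let $u_i$ be its part with exponents in $D_i$, and put $u_0=u-\sum u_i$.

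By \eqref{E:dom} and \eqref{E:weight}, the operator $u\mapsto\sum u_i\,(q^{-a_i}g_i-1)$ has norm at most $1/2$ for small $\rho$ and $\rho'$. By the Neumann series, every $y$ of finite norm can be written as
$$y=u_0+\sum_i(q^{-a_i}u_i)\,g_i,\qquad\|u\|_j\le2\|y\|_j .$$
The non-zero terms of this sum have distinct lowest exponents. So $u$ is unique, and it does not depend on the norm. If $y$ lies in the image of $\phi$, then so does $u_0$, which must therefore vanish. We put $\phi^-y=\sum(q^{-a_i}u_i)v_i$.

For $l>1$, write $\phi=(\phi_1,\phi')$, where $\phi_1$ is the first component. Choose an $\OM$-linear map $\psi$ from a finite free module onto $\ker\phi_1$. By induction on $l$, we may define
$$\phi^-(y_1,y')=\phi_1^-y_1+\psi\,(\phi'\psi)^-(y'-\phi'\phi_1^-y_1).$$
This operator is bounded and satisfies $\phi\phi^-\phi=\phi$. Replacing it by $\phi^-\phi\phi^-$ gives the second identity. Only \eqref{E:dom} and \eqref{E:weight} have been used, so the proof also applies to the subrings.
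\end{proof}

\end{document}
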